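\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\brq}{^{[q]}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ehk}{\e_{HK}}
\newcommand{\length}{\operatorname{\lambda}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}

\title{Hilbert-Kunz multiplicities close to one in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the F-signature of a quasi-Gorenstein local ring from below in terms of its Hilbert-Kunz multiplicity and its dimension $d$. The bound is attained by the quadrics of dimension at most three. It shows that such a ring is Cohen-Macaulay and F-regular once its Hilbert-Kunz multiplicity is less than $1+1/\sqrt{d+1}$. For standard graded rings we obtain a threshold that does not depend on $d$: Hilbert-Kunz multiplicity at most $4/3$ forces the $a$-invariant to be negative.
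\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m,K)$ be a Noetherian local ring of dimension $d\ge1$ and prime characteristic $p$, and let $q$ run through the powers of $p$. The following two limits measure how far the Frobenius map of $R$ is from being flat.

\begin{Def}
1. The \emph{Hilbert-Kunz multiplicity} of $R$ is
$$\ehk(R)=\lim_{q\to\infty}\frac{\length(R/\m\brq)}{q^d}.$$

2. Let $u$ generate the socle of the injective hull $E$ of $K$, and let $u^q$ be its image in the corresponding Frobenius base change of $E$. The \emph{F-signature} of $R$ is
$$s(R)=\lim_{q\to\infty}\frac{\length(Ru^q)}{q^d}.$$
\end{Def}

Both limits exist \cite{Mo,T}; see \cite{Y} for this description of $s(R)$. A formally unmixed ring is regular exactly when $\ehk(R)=1$ \cite{WY1}. An F-finite ring is strongly F-regular exactly when $s(R)>0$ \cite{AL}.

Aberbach and Enescu \cite{AE1} set two goals for the study of rings with $\ehk(R)$ near $1$. The first is to find the least value taken by a singular ring of dimension $d$. This is the subject of the Watanabe-Yoshida conjecture \cite{WY2}; see \cite{AE2,J,CM} for work on it. The second is to describe the structure of such rings, and it is the one we pursue. The basic result is the following.

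\begin{Thm}[Blickle-Enescu \cite{BE}, Aberbach-Enescu \cite{AE1}]\label{known}
Let $R$ be formally unmixed with $d\ge2$.

(i) If $\ehk(R)\le1+1/d!$, then $R$ is Gorenstein and F-regular.

(ii) If $R$ is Gorenstein and $\ehk(R)<1+1/d$, then $R$ is F-regular.
\end{Thm}

These are Corollaries 3.6 and 3.10 of \cite{AE1}. Both thresholds tend to $1$ as $d$ grows, and one may ask whether this is necessary.

\begin{Que}\label{question}
Is there a constant $c>1$, independent of $d$ and $p$, such that every formally unmixed local ring with $\ehk(R)<c$ is F-regular?
\end{Que}

We call $R$ \emph{quasi-Gorenstein} if $H^d_\m(R)\cong E$. Gorenstein rings and complete factorial rings are examples, and such a ring need not be Cohen-Macaulay. Put
$$\theta_d=\operatorname{vol}\Big\{(t_1,\dots,t_d)\in[0,1]^d:\ \frac{d-1}2\le\sum t_i\le\frac{d+1}2\Big\}.$$
Then $\theta_d\ge1/\sqrt{d+1}$, and $\theta_d\sim\sqrt{6/(\pi d)}$ for large $d$.

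\begin{Thm}\label{mainA}
If $R$ is quasi-Gorenstein, then
$$s(R)\ \ge\ \ehk(R)\Big(1-\frac{\ehk(R)-1}{\theta_d}\Big).$$
In particular, if $\ehk(R)<1+\theta_d$, then $R$ is Gorenstein and F-regular.
\end{Thm}

Equality holds for the nondegenerate quadrics of dimensions $1$, $2$ and $3$. The comparisons in \cite{HL} and \cite{J}, such as $\ehk(R)\le s(R)+(1-s(R))\e(R)$, bound the F-signature from above. We know of no earlier lower bound for it in terms of $\ehk(R)$ and $d$ alone.

For graded rings the dimension can be removed from the threshold.

\begin{Thm}\label{mainB}
Let $R$ be a standard graded ring of dimension $d\ge1$ over a field of characteristic $p$, quasi-Gorenstein at its homogeneous maximal ideal. If $\ehk(R)\le4/3$, then
$$a(R)\le-\frac{\sqrt d}{20}.$$
\end{Thm}

Thus the homogeneous coordinate ring of a projectively normal smooth variety with trivial canonical bundle always has $\ehk>4/3$, whatever the dimension, the characteristic and the embedding. For quasi-Gorenstein cones over smooth varieties, Theorem~\ref{mainB} answers Question~\ref{question} with $c=4/3$ when the cone is F-pure, and also for reductions from characteristic zero (Corollaries~\ref{fpure} and~\ref{charzero}).

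\begin{Rem}
We do not answer Question~\ref{question} in general. Both theorems use the quasi-Gorenstein hypothesis, the threshold in Theorem~\ref{mainA} still tends to $1$, and the proof of Theorem~\ref{mainB} depends on the grading.
\end{Rem}

The proofs join two methods that \cite{AE2} applies separately: the duality argument of \cite{AE1}, and the volume estimates begun by Watanabe and Yoshida in \cite{WY2}. Section 2 collects background. In Section 3 a volume estimate is used to find an ideal with many generators in an Artinian reduction of $R$. Section 4 combines this with duality to prove Theorem~\ref{mainA}. Section 5 treats graded rings.

\section{Notation and background}

We write $\length$ for length, $\mu$ for the minimal number of generators, and $\e(R)$ for the Hilbert-Samuel multiplicity.

Let $S_d$ be a sum of $d$ independent random variables, each uniform on $[0,1]$. For real $s$ put $v_s=v_{s,d}=\Pr(S_d\le s)$; this is the volume function of \cite{WY2,AE2}. The density of $S_d$ is symmetric and unimodal about $d/2$, and the variance is $d/12$. Gauss's inequality for unimodal distributions (see \cite{Pu}) therefore gives
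\begin{equation}\label{gauss}
v_{d/2+x}-v_{d/2-x}\ \ge\
\begin{cases}
2x/\sqrt d&\text{if }0\le x\le\sqrt d/3,\\[2pt]
1-d/(27x^2)&\text{if }x\ge\sqrt d/3.
\end{cases}
\end{equation}
The function $s\mapsto v_s-v_{s-1}$ is the density of $S_{d+1}$, and $\theta_d$ is its maximum. A density bounded by $\theta$ has variance at least $1/(12\theta^2)$. Hence
$$1/\sqrt{d+1}\le\theta_d\le1.$$
The asymptotic formula for $\theta_d$ is the local central limit theorem.

The next lemma is due to Watanabe and Yoshida \cite{WY2}; see \cite[Lemma 3.3]{AE2}. The form given here follows from theirs because $v_s$ is monotone and continuous.

\begin{Lma}\label{volume}
Let $R$ be formally unmixed and let $J$ be a parameter ideal. If $j_q$ are nonnegative integers with $j_q/q\to s$, then
$$\lim_{q\to\infty}\frac{\length\big(R/(J^{j_q}+J\brq)\big)}{q^d}=\e(J)\,v_s.$$
\end{Lma}

\begin{Rem}\label{reduction}
There is a flat local map from $R$ to a complete local ring $R'$ with maximal ideal $\m R'$ and algebraically closed residue field. It preserves $\ehk$, $s$ and the quasi-Gorenstein property. A complete quasi-Gorenstein ring is isomorphic to its canonical module, so it is unmixed. By the associativity formula, an unmixed ring with $\ehk<2$ is a domain.
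\end{Rem}

For the rest of this section and in Section 3, $R$ is a complete local domain with $K$ algebraically closed. Let $J=(x_1,\dots,x_d)$ be a minimal reduction of $\m$ and put $\e=\e(R)$. Fix $r$ with $\m^{r+1}=J\m^r$. Let
$$\xi=\Big[\frac1{x_1\cdots x_d}\Big]\in H^d_\m(R),\qquad A=R/\Ann(\xi),\qquad A_q=R/\Ann(\xi^q).$$
If $R$ is Cohen-Macaulay, then $A=R/J$ and $A_q=R/J\brq$.

We regard $A_q$ as an $A$-module through $a\mapsto a^q$. It is generated by $\length(R/\m\brq)$ elements. Since $K$ is perfect, lengths over $A$ and over $R$ agree. The following facts are standard.

\begin{Lma}\label{artin}
(i) $\length(A)\le\e$.

(ii) The kernel of $R/J\brq\to A_q$ has length $O(q^{d-1})$. In particular $\length(A_q)/q^d\to\e$, and $A\ne0$.
\end{Lma}

\begin{proof}
(i) Filter $R/(x_1^t,\dots,x_d^t)$ by adjoining the $t^d$ monomials $x^\alpha$ with $0\le\alpha_i<t$ one at a time, in order of decreasing degree. If $y$ kills the factor generated by $x^\alpha$, then $yx^\alpha\in(x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1})$, and so $y\xi=0$. Hence every factor maps onto $A$, and
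$$t^d\length(A)\le\length\big(R/(x_1^t,\dots,x_d^t)\big).$$
Divide by $t^d$ and apply Lech's limit formula.

(ii) The ring $R$ is finite over $P=K[[x_1,\dots,x_d]]$. Choose a free $P$-submodule $G\subseteq R$ and a nonzero $c\in P$ with $cR\subseteq G$. Suppose $y\xi^q=0$. Applying the map $c\colon R\to G$ on local cohomology gives $cy\in(x_1^q,\dots,x_d^q)G\subseteq J\brq$. So the kernel lies in $0:_{R/J\brq}c$, which has length $\length(R/(J\brq,c))=O(q^{d-1})$.
\end{proof}

\section{A volume estimate for the Dilworth number}

\begin{Def}[J. Watanabe \cite{W}]
The \emph{Dilworth number} $D(A)$ of an Artinian local ring $A$ is the largest value of $\mu(I)$ over all ideals $I\subseteq A$.
\end{Def}

The Brian\c con-Skoda theorem suggests that $A$ has about $d$ significant layers, so that one of them has length about $\e/d$. This is the source of the term $1/d$ in Theorem~\ref{known}(ii). We show that when $\ehk(R)$ is small, $D(A)$ is at least of order $\e/\sqrt d$.

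\begin{Prop}\label{dilworth}
With the notation of Section 2,
$$\ehk(R)\cdot D(A)\ \ge\ \theta_d\,\e.$$
\end{Prop}

\begin{proof}
A submodule of $A^b$ has a filtration with $b$ factors, each isomorphic to an ideal of $A$. So it needs at most $bD(A)$ generators. The same then holds for a submodule of any $A$-module generated by $b$ elements.

Let $j=\lfloor(d-1)q/2\rfloor$, and consider the $A$-submodule $N=J^jA_q$ of $A_q$. By the previous paragraph,
$$\length(N/\m\brq N)=\mu_A(N)\le\length(R/\m\brq)\,D(A).$$
For $q\ge r$ we have $\m\brq\subseteq J^{q-r}$, and therefore
$$\length(N/\m\brq N)\ge\length(A_q/J^{j+q-r}A_q)-\length(A_q/J^jA_q).$$
Divide by $q^d$. By Lemmas~\ref{volume} and~\ref{artin}(ii), the right side tends to
$$\e\big(v_{(d+1)/2}-v_{(d-1)/2}\big)=\theta_d\,\e.\qedhere$$
\end{proof}

\begin{Rem}
For a hypersurface, $D(A)=1$ and the proposition reads $\ehk(R)\ge\theta_d\,\e$. For graded hypersurfaces this is the bound of Buchweitz and Chen \cite{BC}.
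\end{Rem}

\section{A lower bound for the F-signature}

The next lemma is a version of the duality argument in Theorem 3.2 and Corollary 3.9 of \cite{AE1} that keeps track of free summands.

\begin{Lma}\label{duality}
Let $(A,\n)$ be an Artinian Gorenstein local ring. Let $W$ be an $A$-module generated by $b$ elements, with $W\cong\Hom_A(W,A)$. Put $f=\length(\soc(A)W)$. Then
$$\length(W)\ \le\ b\length(A)-(b-f)D(A).$$
\end{Lma}

\begin{proof}
An element of $W$ that is not killed by $\soc(A)$ generates a copy of $A$, which splits off because $A$ is injective. Hence $W=A^f\oplus W'$ with $\soc(A)W'=0$. The module $W'$ is generated by $b-f$ elements, and it is self-dual by the Krull-Schmidt theorem.

Choose an ideal $I$ with $\mu(I)=D(A)$, and put $I'=0:_A\n I$. Then $\length(A/I')=\length(\n I)$. Also $II'\subseteq\soc(A)$, so $I'W'\subseteq0:_{W'}I$. By self-duality,
$$\length(I'W')\le\length(0:_{W'}I)=\length(W'/IW')\le(b-f)\length(A/I).$$
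On the other hand,
$$\length(W'/I'W')\le(b-f)\length(A/I')=(b-f)\length(\n I).$$
Adding these gives $\length(W')\le(b-f)(\length(A)-\mu(I))$. Now add $f\length(A)$ to both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
Write $h=\ehk(R)$ and $s=s(R)$. If $h\ge2$ there is nothing to prove, since $\theta_d\le1$. By Remark~\ref{reduction} we may therefore assume that $R$ is a complete domain with algebraically closed residue field.

The modules $A\cong R\xi$ and $A_q\cong R\xi^q$ embed in $H^d_\m(R)\cong E$, so the rings $A$ and $A_q$ are Gorenstein. Both $A_q$ and $\Hom_A(A_q,A)$ are injective hulls of the residue field of $A_q$. Hence $A_q$ is a self-dual $A$-module.

Choose $\delta\in R$ with $\delta\xi=u$, so that $\delta$ generates $\soc(A)$. The Frobenius base change of $H^d_\m(R)$ is again $H^d_\m(R)$, and under this identification
$$\soc(A)A_q=\delta^qA_q\cong Ru^q.$$

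Apply Lemma~\ref{duality} with $W=A_q$, $b=\length(R/\m\brq)$ and $f=\length(Ru^q)$. Divide by $q^d$ and let $q\to\infty$. With Lemma~\ref{artin} we obtain
$$\e\ \le\ h\length(A)-(h-s)D(A)\ \le\ h\e-(h-s)D(A).$$
Since $h\ge s$, Proposition~\ref{dilworth} now gives
$$(h-1)\e\ \ge\ (h-s)D(A)\ \ge\ (h-s)\frac{\theta_d\,\e}{h}.$$
This is the stated inequality.

If $h<1+\theta_d$, then $s>0$. The ring $R'$ of Remark~\ref{reduction} is F-finite, so it is strongly F-regular by \cite{AL}. It is then Cohen-Macaulay, and hence Gorenstein. By faithful flatness the original ring is Gorenstein and weakly F-regular, so it is F-regular \cite{HH}.
\end{proof}

The table compares the new threshold with those of Theorem~\ref{known}.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$d$&$2$&$3$&$4$&$5$&$6$\\ \hline
$1/d!$&$1/2$&$1/6$&$1/24$&$1/120$&$1/720$\\
$1/d$&$1/2$&$1/3$&$1/4$&$1/5$&$1/6$\\
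$\theta_d$&$3/4$&$2/3$&$115/192$&$11/20$&$5887/11520$
\end{tabular}
\end{center}
\medskip

\begin{Rem}
For the nondegenerate quadrics of dimensions $1$, $2$, $3$, the pair $(\ehk,s)$ equals $(2,0)$, $(3/2,1/2)$, $(4/3,2/3)$ respectively; see \cite{J}. Since $\theta_1=1$, $\theta_2=3/4$ and $\theta_3=2/3$, all three give equality in Theorem~\ref{mainA}.
\end{Rem}

\begin{Cor}
Let $R$ be F-finite and quasi-Gorenstein, with $\ehk(R)\le1+\theta_d/2$. Then $s(R)>1/2$ and the divisor class group of $R$ is torsion-free. If moreover $R$ is strictly henselian and $d\ge2$, then its punctured spectrum is simply connected.
\end{Cor}

\begin{proof}
If $\ehk(R)=1$, the theorem gives $s(R)\ge1$. Otherwise it gives $s(R)\ge\ehk(R)/2>1/2$. The torsion subgroup of the class group has order at most $1/s(R)$ by \cite{Ma}. So does the \'etale fundamental group of the punctured spectrum, by \cite{CST}.
\end{proof}

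\section{Graded rings: a threshold independent of the dimension}

In this section $R$ is a standard graded $K$-algebra, and $\m$ is its homogeneous maximal ideal.

To prove Theorem~\ref{mainB} we must show that little of $R/\m\brq$ lies in low degrees. For this we need a better bound on the multiplicity than $\e(R)\le d!\,\ehk(R)$. We get it by comparing the effect of one form at two smooth points. Related estimates of Izumi type, in terms of the F-signature, appear in \cite{LP}.

\begin{Prop}\label{mult}
Let $K$ be algebraically closed, and let $R$ be a domain of dimension $d=n+1\ge2$. If $\gamma=2-\ehk(R)$ is positive, then
$$\e(R)\le(n/\gamma^3)^{n/2}.$$
\end{Prop}

\begin{proof}
Suppose not, and choose a real number $\rho$ with
$$\sqrt{n/\gamma^3}<\rho<\e(R)^{1/n}.$$
Let $\p$ be the ideal of a smooth closed point of $X=\operatorname{Proj}R$. For large $N$ we have $\dim_KR_N\sim\e(R)N^n/n!$, while vanishing to order $\lceil\rho N\rceil$ at the point imposes asymptotically at most $(\rho N)^n/n!$ conditions. So we may fix $N$ and a nonzero $z\in R_N$ that lies in $\p^{\lceil\rho N\rceil}R_\p$.

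Put $\sigma=2\gamma/3$ and $w=\rho\sigma$. For large $q$ let $g=z^{\lfloor\sigma q/N\rfloor}$. Then $\deg g\le\sigma q$, and $g\in\p^lR_\p$ with $l=wq-O(1)$. We estimate $\length(R/(\m\brq,g))$ from both sides.

\medskip
\noindent{\bf Claim (1):} $\liminf\length(R/(\m\brq,g))/q^d>1-\gamma/3$.

Write $\m=\p+(y)$ with $y$ linear, so that $R/\p\cong K[y]$. The ring $C=R/(\p\brq,g)$ is one-dimensional with unique minimal prime $\p$. Hence
$$\length(R/(\m\brq,g))=\length(C/y^qC)\ge q\length(C_\p).$$
Let $B=R_\p/\p\brq R_\p$, so that $C_\p=B/gB$. For every $j$, the image of $gB$ in $B/\p^jB$ is a cyclic module killed by $\p^{j-l}$. (Nonpositive powers denote the unit ideal.) Therefore
$$\length(C_\p)\ge\length(B/\p^jB)-\length(B/\p^{j-l}B).$$
Take $j=\lfloor(n+w)q/2\rfloor$. Since $R_\p$ is regular of dimension $n$, the right side divided by $q^n$ tends to $v_{(n+w)/2,\,n}-v_{(n-w)/2,\,n}$. As $\gamma\le1$, we have $w/2>\sqrt n/3$. By \eqref{gauss} the limit is at least
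$$1-\frac{4n}{27w^2}=1-\frac n{3\rho^2\gamma^2}>1-\frac\gamma3.$$

\medskip
\noindent{\bf Claim (2):} $\limsup\length(R/(\m\brq,g))/q^d\le1-\gamma/3$.

Choose a smooth closed point of $X$ at which $z$ does not vanish. Let $\mathfrak r$ be its ideal, and write $\m=\mathfrak r+(y')$ with $y'$ linear. Let $\Lambda$ be the image of $R$ in $R_{\mathfrak r}/\mathfrak r\brq R_{\mathfrak r}$. This is a one-dimensional Cohen-Macaulay ring whose localization at $\mathfrak r$ has length $q^n$. The elements $y'$ and $g$ are nonzerodivisors on $\Lambda$, and $\m\brq\Lambda=(y')^q\Lambda$. By the associativity formula,
$$\length(\Lambda/\m\brq\Lambda)=q^d,\qquad\length(\Lambda/g\Lambda)=q^n\deg g\le\sigma q^d.$$
So $g$ generates an ideal of length at least $(1-\sigma)q^d$ in $\Lambda/\m\brq\Lambda$. The same is then true in $R/\m\brq$, which maps onto that ring. Thus the upper limit is at most $\ehk(R)-1+\sigma=1-\gamma/3$.

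\medskip
The two claims contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
Extending the field, we may assume that $K$ is algebraically closed. Then $R$ and its completion are domains, by Remark~\ref{reduction}. Write $a=a(R)$ and $\e=\e(R)$.

If $d\le7$, then $\theta_d\ge1/\sqrt8>1/3$. So $R_\m$ is F-regular by Theorem~\ref{mainA}, and $a<0$ by \cite{FW}. This gives $a\le-1\le-\sqrt d/20$. Assume from now on that $d\ge8$.

Take the reduction $J$ of Section 2 to be generated by linear forms. The class $\xi$ has degree $-d$, and the socle of $H^d_\m(R)$ lies in degree $a$. Hence $A$ is a graded Artinian Gorenstein algebra with socle degree $k=d+a$. Its Hilbert function is symmetric, so Lemma~\ref{artin}(i) gives
\begin{equation}\label{half}
\dim_KA_{<k/2}\le\e/2.
\end{equation}

Let the forms $y_i$ lift a homogeneous basis of $A$, and let the forms $z_j$ lift a homogeneous basis of $R/\m\brq$. The products $y_i^qz_j$ span $A_q$ over $K$. Put $t=\sqrt d/5$. If such a product has degree at most $(k/2+t)q$, then either $\deg z_j\le tq$ or $\deg y_i<k/2$. Counting both kinds with \eqref{half}, we get
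$$\dim_K(A_q)_{\le(k/2+t)q}\ \le\ \e\dim_KR_{\le tq}+\frac\e2\length(R/\m\brq).$$
Now $R_{\ge j}=\m^j$ and $J^j\subseteq\m^j\subseteq J^{j-r}$. By Lemmas~\ref{volume} and~\ref{artin}(ii), the left side is $\e\,v_{k/2+t}\,q^d+o(q^d)$. Dividing by $\e q^d$ and passing to the limit gives
\begin{equation}\label{key}
v_{k/2+t}\ \le\ \frac{\e\,t^d}{d!}+\frac{\ehk(R)}2.
\end{equation}

Let $\beta=\sqrt{27/8}$. Proposition~\ref{mult} applies with $\gamma\ge2/3$ and gives $\e\le(\beta\sqrt d)^{d-1}$. We have $\beta/5<\exp(-1)$, and $d!\ge\sqrt{2\pi d}\,d^d\exp(-d)$ by Stirling's inequality. Hence
$$\frac{\e\,t^d}{d!}\le\frac1{\beta\sqrt d}\cdot\frac{(\beta d/5)^d}{d!}\le\frac1{\beta\sqrt{2\pi}\,d}<\frac1{4d}.$$
Put $x=a/2+\sqrt d/5$, so that $k/2+t=d/2+x$. Then \eqref{key} yields
$$v_{d/2+x}\le\frac23+\frac1{4d}<\frac56.$$
By symmetry and \eqref{gauss}, $v_{d/2+x'}\ge1/2+x'/\sqrt d$ for $0\le x'\le\sqrt d/3$. In particular $v_{d/2+\sqrt d/3}\ge5/6$, so $x<\sqrt d/3$. Whatever the sign of $x$, it follows that $x/\sqrt d\le1/6+1/(4d)$. Equivalently,
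$$a\le-\sqrt d\,\Big(\frac1{15}-\frac1{2d}\Big).$$
For $d\ge30$ this is at most $-\sqrt d/20$. For $8\le d<30$ it is negative, so $a\le-1\le-\sqrt d/20$.
\end{proof}

\begin{Cor}\label{fpure}
Let $R$ be as in Theorem~\ref{mainB}, over a perfect field, with $\ehk(R)\le4/3$. If $R$ is F-pure and $\operatorname{Proj}R$ is smooth, then $R$ is Gorenstein and strongly F-regular.
\end{Cor}

\begin{proof}
Let $T$ be the tight closure of $0$ in $H^d_\m(R)\cong E$. It is a graded submodule, stable under Frobenius. It has finite length, because the singularity is isolated and so a power of $\m$ consists of test elements. Frobenius acts injectively on $T$, since $R$ is F-pure, and it multiplies degrees by $p$. So $T$ is concentrated in degree $0$. But $a(R)<0$, and hence $T=0$. Thus $R$ is strongly F-regular. It is then Cohen-Macaulay, and therefore Gorenstein.
\end{proof}

\begin{Cor}\label{charzero}
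Let $X\subseteq\mathbb P^N_{\mathbb C}$ be a smooth projectively normal variety of positive dimension with $\omega_X\cong\mathcal O_X(a)$, and let $R$ be its homogeneous coordinate ring. Suppose that a Zariski dense set of reductions of $R$ to positive characteristic have Hilbert-Kunz multiplicity at most $4/3$. Then $X$ is Fano, $R$ is Gorenstein with rational singularities, and the general reduction of $R$ is strongly F-regular.
\end{Cor}

\begin{proof}
A general reduction of $R$ is normal and standard graded, and its canonical module is free of rank one with $a$-invariant $a$. So $a<0$ by Theorem~\ref{mainB}, and $X$ is Fano.

Kodaira vanishing and Serre duality give $H^i(X,\mathcal O_X(j))=0$ for $0<i<\dim X$ and all $j$, and also for $i=\dim X$ and $j\ge0$. Hence $R$ is Gorenstein with rational singularities. By \cite{Ha} its general reduction is F-rational, and so strongly F-regular.
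\end{proof}

\end{document}
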